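# Physics-informed neural network method based on conservation laws alone: the exact number of laws needed to predict optical solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conservation laws can replace the equation in the loss function of a physics-informed neural network, but the energy and momentum laws have been reported to work for some optical solitons and to fail for others. We determine how many laws are needed for the standard nonlinear Schrödinger equation. Let the zeros of the optical field have order at most $m$. We design a loss function from the first $N$ local conservation laws and prove that, for $N\ge 2m+2$, the $H^{m+1}$ error at every propagation distance is at most a constant times the square root of the loss. No bound on the weights or derivatives of the network is assumed. The number $2m+2$ is optimal for every $m$. With $2m+1$ laws the square-root bound fails even in $L^2$, and with fewer laws the loss can tend to zero while the error does not. Exactly two laws are therefore needed for the one-soliton and the soliton molecule, and exactly four for the two-soliton interaction and the rogue wave. We also obtain an error bound for the dispersion and nonlinear coefficients.

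## 1. Introduction

Solving differential equations with neural networks goes back to the 1990s (Lagaris et al., 1998), and the physics-informed neural network (PINN) of Raissi et al. (2019) has made it a common tool in nonlinear optics. Much later work has put the structure of integrable models into the loss function. Lin and Chen (2021) used conserved quantities, Pu and Chen (2024) used Lax pairs, and Yu et al. (2022) used derivatives of the residual for general equations.

Wu et al. (2021) introduced the local energy and momentum laws of the nonlinear Schrödinger equation (NLSE). Besides the classical loss $L_1$, they tested three losses: equation plus energy ($L_2$), energy plus momentum ($L_3$), and momentum alone ($L_4$). The loss $L_3$ contains no equation residual. It was more accurate than $L_1$ for the one-soliton and the soliton molecule, but not for the two-soliton interaction or the rogue wave. Fang et al. (2022), working without boundary data, also found energy plus momentum to be the worst combination for the rogue wave. These studies are numerical, and give neither an error bound nor a rule for choosing the laws.

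The rigorous theory that we know of keeps the equation in the loss. Mishra and Molinaro (2023) and Bai et al. (2021) bounded the error by the residual. Alejo et al. (2024) treated the NLSE on the line, assuming bounds on the network. Lee (2026) showed how integral constraints added to the residual improve the stability constants of several elliptic and parabolic problems. In quantum hydrodynamics, the first two laws are known to lose information at zeros of the field. Markowich and Sierra (2019) obtained non-unique weak solutions by shifting the phase separately on each nodal domain; see also Antonelli et al. (2021). We borrow this idea in Section 4.2.

In this paper we construct a loss function from the first $N$ laws and find exactly how large $N$ must be. The method has three advantages. (i) Its error bound is pointwise and holds for every network with small loss, whereas $L_1$ and $L_2$ admit no pointwise bound. (ii) It covers all four solutions of Wu et al. (2021), including the two for which we prove that $L_3$ gives no control of the error. (iii) The number of laws is the smallest possible. All results are analytical, and no training experiments are reported.

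## 2. The PINN method based on $N$ conservation laws

### 2.1. Conservation laws

Let $I=[a,b]$ and $\Omega=[0,Z]\times I$. Let $Q$ be a smooth solution on $\Omega$ of the NLSE $iQ_z+Q_{tt}+2|Q|^2Q=0$, that is,

$$Q_z=X(Q),\qquad X(u)=i(u_{tt}+2|u|^2u). \tag{1}$$

The prediction $u$ may be any smooth function on $\Omega$, such as a tanh network. We write $u^{(j)}=\partial_t^ju$. Norms without a stated domain are taken over $t\in I$ at fixed $z$. For a polynomial $P$ in $u,\bar u$ and their $t$-derivatives, $P'(u)[\xi]$ denotes its real-linear derivative in the direction $\xi$.

The NLSE has the conserved densities $u\Gamma_n$, $n\ge0$, where

$$\Gamma_0=\bar u,\qquad \Gamma_{n+1}=\partial_t\Gamma_n+u\sum_{j=0}^{n-1}\Gamma_j\Gamma_{n-1-j}$$

(Zakharov and Shabat, 1972; Faddeev and Takhtajan, 1987). Every monomial of $u\Gamma_n$ contains equally many factors $u$ and $\bar u$. Apart from $u\bar u^{(n)}$, each has at most $n-2$ derivatives. If one factor of such a monomial has order at least $\lceil n/2\rceil$, it exceeds the order of every other factor by at least two, and integration by parts lowers the highest order. Put $B_{jk}=u^{(j)}\bar u^{(k)}$. Up to a sign and a total $t$-derivative, the density is thus

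$$P_n=B_{\lfloor n/2\rfloor,\lceil n/2\rceil}+R_n, \tag{2}$$

where $R_n$ is a polynomial in the $B_{jk}$ with $j,k\le\lceil n/2\rceil-1$, and each of its monomials has at most $n-2$ derivatives. We fix any such choice.

Conservation means that $P_n'(u)[X(u)]=\partial_tF_n(u)$ for a polynomial flux $F_n$. The first four laws are

$$
\begin{aligned}
P_0&=|u|^2, & F_0&=i(u_t\bar u-u\bar u_t),\\
P_1&=u\bar u_t, & F_1&=i(|u_t|^2-u\bar u_{tt}-|u|^4),\\
P_2&=|u_t|^2-|u|^4, & F_2&=i(\bar u_tu_{tt}-u_t\bar u_{tt})+2i|u|^2(u\bar u_t-\bar uu_t),\\
P_3&=u_t\bar u_{tt}-3|u|^2u\bar u_t, & F_3&=i\big(|u_{tt}|^2-u_t\bar u_{ttt}+3|u|^2u\bar u_{tt}+u^2\bar u_t^2-\bar u^2u_t^2-6|uu_t|^2+2|u|^6\big).
\end{aligned}
$$

The first two are the energy and momentum laws of Wu et al. (2021). The residual of the $n$-th law is

$$\mathcal C_n(u)=\partial_zP_n(u)-\partial_tF_n(u)=P_n'(u)[\xi],\qquad \xi=u_z-X(u). \tag{3}$$

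### 2.2. Loss function

Let $X_0(u)=u$ and $X_{l+1}(u)=X_l'(u)[X(u)]$, so that $X_l(Q)=\partial_z^lQ$. We define

$$\mathcal L_N=MSE_{cl}+MSE_{ic}+MSE_{bc}, \tag{4}$$

$$
\begin{aligned}
MSE_{cl}&=\sum_{n=0}^{N-1}\int_0^Z\|\mathcal C_n(u)\|_{H^{s_n}}^2\,dz,\qquad s_n=\lfloor (N-n)/2\rfloor,\\
MSE_{ic}&=\|u(0)-Q(0)\|_{H^{\lceil N/2\rceil}}^2,\\
MSE_{bc}&=\sum_{t\in\{a,b\}}\ \sum_{l=0}^{\lceil N/4\rceil}\|X_l(u)(\cdot,t)-\partial_z^lQ(\cdot,t)\|_{H^1(0,Z)}^2 .
\end{aligned}
$$

Only the initial and Dirichlet data of $Q$ enter. The terms with $l\ge1$ are the usual boundary compatibility conditions. They also fix a phase factor $e^{i\theta(z)}$, which no $\mathcal C_n$ detects. For $N\le4$ only $l=0,1$ occur.

The loss $\mathcal L_N$ increases with $N$. Since $\partial_t\mathcal C_0=2\operatorname{Re}\mathcal C_1$, the interior part of $\mathcal L_2$ is equivalent to that of $L_3$. In particular, $L_4\le L_3\le C\mathcal L_2$. Throughout, mean square errors are taken in integral form.

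### 2.3. Main results

We say that $Q$ satisfies **(H$_m$)** if $(Q,Q^{(1)},\dots,Q^{(m)})$ vanishes nowhere on $\Omega$ and $Q(z,a)$, $Q(z,b)$ never vanish at the same $z$. The first condition says that all zeros have order at most $m$ in $t$. By compactness, it holds for some $m$ whenever each $Q(z,\cdot)$ is analytic and not identically zero.

**Theorem 1.** *Let $Q$ satisfy (H$_m$) and let $N\ge2m+2$. There are $\varepsilon_0,C>0$, depending only on $Q$, $\Omega$ and $m$, such that every smooth $u$ with $\mathcal L_N(u)\le\varepsilon_0$ satisfies*

$$\max_{0\le z\le Z}\|u(z)-Q(z)\|_{H^{m+1}}\le C\sqrt{\mathcal L_N(u)}. \tag{5}$$

*In particular, the same bound holds for $\max_\Omega|u-Q|$.*

**Theorem 2.** *Let $m\ge1$ and $0<z_0<Z$. Suppose that $Q(z_0,\cdot)$ has two zeros $t_1<t_2$ in $(a,b)$ of order at least $m$, and is not identically zero between them.*

*(a) If $N\le2m$, there is a sequence of smooth functions $u$ with $\mathcal L_N(u)\to0$ and $\|u-Q\|_{L^2(\Omega)}\ge c>0$. For $N=1$ this holds for every $Q\not\equiv0$.*

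*(b) If $N=2m+1$, there is a sequence with $\mathcal L_N(u)\to0$ and $\|u-Q\|_{L^2(\Omega)}/\sqrt{\mathcal L_N(u)}\to\infty$.*

Tanh networks are dense in every $C^k(\Omega)$ (Pinkus, 1999, Theorem 4.1), and $\mathcal L_N$ is continuous on $C^k(\Omega)$ for large $k$. Hence the sequences in Theorem 2 can be taken to consist of networks.

**Corollary.** *For every $m\ge0$, a bound of the form (5) holds for all solutions satisfying (H$_m$) if and only if $N\ge2m+2$.*

*Proof.* For $m=0$, apply Theorems 1 and 2(a). For $m\ge1$, take the smooth $2\pi$-periodic solution with $Q(z_0,t)=\sin^mt$, restricted to $I=[-\pi/2,3\pi/2]$ and a short interval around $z_0$. It satisfies both (H$_m$) and the hypothesis of Theorem 2. ∎

Near $Q$ we have $\mathcal L_{2m+2}(u)\le C\|u-Q\|^2_{C^{m+3}(\Omega)}$. Hence, in any class of networks that approximates $Q$ closely enough, a minimizer of $\mathcal L_{2m+2}$ has error at most a constant times the best $C^{m+3}$ approximation error. Taking $u=Q+\varepsilon w$ shows that the square root in (5) cannot be improved.

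The losses $L_1$ and $L_2$ have no such pointwise bound. To see this, take $I=[0,\pi]$ after rescaling, and let $u=Q+e$ with

$$e=\frac z{ZJ}\sum_{k=1}^J(-1)^{k-1}e^{-i(2k-1)^2(z-Z)}\sin(2k-1)t .$$

The initial and boundary data are exact, and $|e|\le1$. By orthogonality, $\xi$ and $\mathcal C_0=2\operatorname{Re}(\bar u\xi)$ are $O(J^{-1/2})$ in $L^2(\Omega)$. Thus $L_1,L_2\to0$ as $J\to\infty$, although $e(Z,\pi/2)=1$.

## 3. Sufficiency of $2m+2$ conservation laws

### 3.1. From conservation residuals to the equation residual

Fix $z$, let $K=\lceil N/2\rceil$, and define

$$D_{jk}(u;\xi)=B_{jk}'(u)[\xi]=\xi^{(j)}\bar u^{(k)}+u^{(j)}\bar\xi^{(k)},\qquad \ell=\sum_{n<N}\|P_n'(u)[\xi]\|_{H^{s_n}},$$

$$S_N=\{(j,k):\ 0\le j,k\le K,\ j+k\le N-1\}.$$

We have $\overline{D_{jk}}=D_{kj}$ and $\partial_tD_{jk}=D_{j+1,k}+D_{j,k+1}$. Also $D_{jk}(u;icu)=0$ for every real constant $c$.

**Lemma 1.** *Let $\|u\|_{H^K}\le M$. With $C=C(M,N,I)$:*

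*(a) $\ell\le C\sum_{S_N}\|D_{jk}\|_{L^2}$ and $\sum_{S_N}\|D_{jk}\|_{L^2}\le C\|\xi\|_{H^K}$. The first inequality needs only $\|u\|_{C^{K-1}}\le M$.*

*(b) If $N=2K$, then $\|D_{jk}\|_{H^{K-\max(j,k)}}\le C\ell$ for $(j,k)\in S_N$.*

*Proof.* (a) If $r\le s_n$, then $n+r\le N-1$ and $\lceil n/2\rceil+r\le K$. By (2), $\partial_t^rP_n$ is a linear combination of $B_{jk}$ with $(j,k)\in S_N$, plus a polynomial in those with $j,k\le K-1$. Differentiating in the direction $\xi$ gives the first inequality. For the second, one of $j,k$ is at most $K-1$, and $H^1\subset L^\infty$.

(b) By symmetry let $j\le k$, and use induction on $k$. For $k=0$ we have $D_{00}=P_0'(u)[\xi]$ and $s_0=K$. If $j\le k-2$, use

$$D_{jk}=\partial_tD_{j,k-1}-D_{j+1,k-1}.$$

If $j=k-1$ or $j=k$, put $n=j+k$, so that $s_n=K-k$. By (2), $D_{jk}-P_n'(u)[\xi]$ is a combination of $D_{j'k'}$ with $j',k'\le k-1$. Its coefficients are polynomials in derivatives of $u$ of order at most $k-1$. They are bounded in the algebra $H^{K-k+1}$, and the induction closes. ∎

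**Lemma 2.** *Let $N=2m+2$ and $U=(u,u^{(1)},\dots,u^{(m)})^T$. Suppose that $\|u\|_{H^{m+1}}\le M$, that $|U|\ge\kappa>0$ on $I$, and that $|u(a)|+|u(b)|\ge\kappa$. Then*

$$\|\xi\|_{H^{m+1}}\le C(M,\kappa,m,I)\,\big(\ell+|\xi(a)|+|\xi(b)|\big). \tag{6}$$

*Proof.* Let $\Xi=(\xi,\dots,\xi^{(m)})^T$, and let $*$ denote the conjugate transpose. By Lemma 1(b), the quantities

$$D=(D_{jk})_{j,k\le m}=\Xi U^*+U\Xi^*,\qquad \Theta=\sum_{j\le m}D_{j,j+1}=U_t^*\Xi+\Xi_t^*U$$

satisfy $\|D\|_{H^1}+\|\Theta\|_{L^2}\le C\ell$.

Write $\Xi=igU+\Xi^\perp$ with the real function $g=\operatorname{Im}(U^*\Xi)/|U|^2$. Then $U^*\Xi^\perp=\frac12\operatorname{tr}D$ is real, and $DU=|U|^2\Xi^\perp+\frac12(\operatorname{tr}D)U$. Therefore

$$\Xi^\perp=\frac{DU-\frac12(\operatorname{tr}D)U}{|U|^2},\qquad \|\Xi^\perp\|_{H^1}\le C\ell .$$

When the decomposition is substituted into $\Theta$, the terms containing $g$ undifferentiated cancel:

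$$\Theta=-ig_t|U|^2+U_t^*\Xi^\perp+(\Xi^\perp_t)^*U .$$

Hence $\|g_t\|_{L^2}\le C\ell$. With $c$ the mean of $g$, we get $\|\Xi-icU\|_{H^1}\le C\ell$, that is, $\|\xi-icu\|_{H^{m+1}}\le C\ell$. Evaluating at $a$ and $b$ gives $\kappa|c|\le|\xi(a)|+|\xi(b)|+C\ell$, and (6) follows. ∎

### 3.2. Propagation of the error

The next lemma is a standard type of boundary estimate; compare Bona et al. (2018).

**Lemma 3.** *If $w$ is smooth and $w_z-iw_{tt}=f$ on $\Omega$, then for $s\in\{0,1\}$ and $0\le y\le Z$,*

$$\|w(y)\|_{H^s}^2\le C\Big(\|w(0)\|_{H^s}^2+\int_0^y\|f\|_{H^s}^2dz+\sum_{t\in\{a,b\}}\|w(\cdot,t)\|^2_{H^1(0,Z)}\Big).$$

*Proof.* Rescale to $I=[0,\pi]$. Let $h$ be affine in $t$ with the same boundary values as $w$. Both $\max_z\|h\|_{H^1}^2$ and $\int_0^Z\|h_z\|^2_{H^1}dz$ are bounded by a constant times the boundary sum. The function $v=w-h$ vanishes at both ends and solves $v_z-iv_{tt}=F$, where $F=f-h_z$.

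The sine coefficients satisfy $v_k'+ik^2v_k=F_k$, which settles $s=0$. For $s=1$, integrate by parts:

$$kF_k=\int_0^\pi F_t\cos kt\,dt+F(z,0)-(-1)^kF(z,\pi).$$

Insert this into Duhamel's formula for $kv_k$. The first term is handled by Parseval's identity. For the others, Bessel's inequality on intervals of length $2\pi$ gives

$$\sum_k\Big|\int_0^ye^{ik^2z}F(z,0)\,dz\Big|^2\le C\int_0^y|F(z,0)|^2dz\le C\int_0^y\|F\|_{H^1}^2dz,$$

and likewise at $t=\pi$. ∎

**Proof of Theorem 1.** It suffices to take $N=2m+2$. Write $K=m+1=2k_0+s$ with $s\in\{0,1\}$. Put $e=u-Q$ and $w_l=X_l(u)-X_l(Q)$.

By (H$_m$), there are $\rho,\kappa,M>0$ such that the hypotheses of Lemma 2 hold at every $z$ with $\|e(z)\|_{H^K}\le\rho$. Take $\varepsilon_0<\rho^2/4$, and let $[0,y_*]$ be the largest initial interval on which this inequality holds. Since $\xi=\partial_zw_0-w_1$, the boundary values of $\xi$ are controlled in $L^2(0,Z)$ by $MSE_{bc}$. Lemma 2 gives

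$$\int_0^{y_*}\|\xi\|_{H^K}^2dz\le C\mathcal L_N . \tag{7}$$

The Leibniz rule applied to (1) yields

$$X_{l+1}=i\partial_t^2X_l+2i\sum_{\alpha+\beta+\gamma=l}\frac{l!}{\alpha!\beta!\gamma!}X_\alpha X_\beta\overline{X_\gamma}. \tag{8}$$

By induction, for $l\ge1$, $X_l(u)$ equals $i^lu^{(2l)}$ plus a polynomial in derivatives of order at most $2l-2$. On $[0,y_*]$ this gives

$$\|w_l\|_{H^s}\le C\|e\|_{H^K},\qquad \|e^{(2l)}\|_{H^s}\le\|w_l\|_{H^s}+C\|e\|_{H^{2l-2+s}}\qquad(1\le l\le k_0).$$

Hence $\|e\|_{H^K}$ is equivalent to $\sum_{l\le k_0}\|w_l\|_{H^s}$.

Next, $\partial_zX_l(u)=X_{l+1}(u)+X_l'(u)[\xi]$. Thus $\partial_zw_l-i\partial_t^2w_l=f_l$, where $f_l$ is $X_l'(u)[\xi]$ plus the difference of the cubic terms of (8) at $u$ and at $Q$. For $l\le k_0$,

$$\|f_l\|_{H^s}\le C(\|e\|_{H^K}+\|\xi\|_{H^K}).$$

For $s=1$ this holds because $H^1$ is an algebra. For $s=0$ we have $k_0\ge1$. Derivatives of order below $2k_0$ are then bounded, and those of order $2k_0$ occur only linearly.

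The boundary values of $w_l$ are penalized in $MSE_{bc}$. Lemma 3 and (7) therefore give

$$\|e(y)\|_{H^K}^2\le C\mathcal L_N+C\int_0^y\|e\|_{H^K}^2dz,\qquad y\le y_*.$$

By Gronwall's inequality, $\|e(y)\|^2_{H^K}\le C'\mathcal L_N$, with $C'$ independent of $u$ and $y_*$. If also $C'\varepsilon_0<\rho^2/4$, continuity forces $y_*=Z$. This proves (5). ∎

## 4. Necessity of $2m+2$ conservation laws

### 4.1. Continuation of a local error

**Lemma 4.** *There are $\rho_0,c_0>0$, depending only on $Q$ and $\Omega$, with the following property. Let $u$ be smooth on $[0,z_1]\times I$, where $0<z_1<Z$. Suppose that $e_1=u(z_1)-Q(z_1)$ lies in $C_c^\infty(a,b)$ and $\|e_1\|_{H^1}\le\rho_0$. Then $u$ has smooth extensions to $\Omega$ for which $[z_1,Z]$ contributes arbitrarily little to $\mathcal L_N$ and*

$$\|u-Q\|_{L^2(\Omega)}\ge c_0(Z-z_1)^{1/2}\|e_1\|_{L^2}.$$

*Proof.* Solve

$$e_z=ie_{tt}+2i\big(|Q+e|^2(Q+e)-|Q|^2Q\big),\qquad e(z_1)=e_1,$$

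in $H_0^1$. The nonlinearity is a smooth map on $H_0^1$. For $\|e\|_{H^1}\le1$ its $H^s$ norm is at most $C\|e\|_{H^s}$, $s=0,1$. For small $\rho_0$, Gronwall's inequality gives existence on $[z_1,Z]$ and $\|e(z)\|_{L^2}\ge2c_0\|e_1\|_{L^2}$.

All formal $z$-derivatives of $e$ at $z_1$ lie in $C_c^\infty(a,b)$. For a $C^1$ nonlinearity, a mild solution with data in the domain of the generator is classical (Pazy, 1983, Theorem 6.1.5). Applying this to the successively differentiated equations gives $e\in C^\infty([z_1,Z];H_0^1)$. The equation then gives smoothness in $t$. Thus $v=Q+e$ is a smooth solution of (1) with the Dirichlet data of $Q$, and all its conservation and boundary residuals vanish.

Extend $u$ smoothly past $z_1$, and pass from $u$ to $v$ by a smooth cutoff on $[z_1,z_1+\sigma]$. There $u-v$ and its $t$-derivatives are $O(\sigma)$. The loss involves only one $z$-derivative, so its integrands are bounded uniformly in $\sigma$. The added loss is $O(\sigma)$, and we take $\sigma$ small. ∎

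### 4.2. At most $2m$ laws: proof of Theorem 2(a)

It suffices to take $N=2m$. Let $\phi$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Let $\chi_\delta$ be real, supported in $[t_1,t_2]$ and equal to $1$ on $[t_1+\delta,t_2-\delta]$, with $|\chi_\delta^{(j)}|\le C_j\delta^{-j}$. For fixed small $\theta>0$, set

$$u=\exp\!\Big(i\theta\,\phi\big((z-z_0)/\delta^2\big)\chi_\delta(t)\Big)Q,\qquad z\le z_1=z_0+\delta^2. \tag{9}$$

Consider the two boxes $0\le z-z_0\le\delta^2$, $|t-t_\nu|\le\delta$, $\nu=1,2$. Outside them, $u$ is locally $Q$ times a phase depending only on $z$, so every $D_{jk}$ vanishes.

By (8), $\partial_z^l\partial_t^jQ(z_0,t_\nu)=0$ whenever $j+2l<m$. Taylor's formula then gives, in the boxes,

$$|Q^{(j)}|+|u^{(j)}|\le C\delta^{m-j},\qquad |\xi^{(j)}|\le C\delta^{m-2-j}.$$

Hence $u$ is bounded in $C^m(I)$, and $|D_{jk}|\le C\delta^{2m-2-j-k}\le C\delta^{-1}$ for $j+k\le2m-1$. The boxes have area $O(\delta^3)$. By Lemma 1(a), the loss on $[0,z_1]$ is $O(\delta)$.

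The error $e_1=(e^{i\theta\chi_\delta}-1)Q(z_1)$ satisfies $\|e_1\|_{H^1}\le C\theta$ uniformly in $\delta$, because $\chi_\delta'Q$ is bounded. Moreover,

$$\|e_1\|_{L^2}\to|e^{i\theta}-1|\,\|Q(z_0)\|_{L^2(t_1,t_2)}>0\qquad(\delta\to0).$$

Lemma 4 completes the proof for $N\le2m$.

For $N=1$ and any $Q\not\equiv0$, use (9) with a fixed real $\chi\in C_c^\infty(a,b)$ and a $z_0\in(0,Z)$ such that $\chi Q(z_0)\not\equiv0$. Since $|u|=|Q|$, the residual $\mathcal C_0$ is bounded. The loss on $[0,z_1]$ is $O(\delta^2)$, and Lemma 4 applies again. ∎

### 4.3. Exactly $2m+1$ laws: proof of Theorem 2(b)

With one more law, (9) no longer has small loss. We instead hold the two zeros in place for a short distance, and divide the phase shift among $J$ well separated scales. Here $K=m+1$, and $S_N$ consists of the pairs with $j,k\le m+1$ and $j+k\le2m$.

*Step 1: profiles.* Let $p=Q(z_0,\cdot)$, $G=\mathbf 1_{[t_1,t_2]}p$ and $d(t)=\min_\nu|t-t_\nu|$. For $\mu\ge1$ put

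$$k_\mu(t)=\tfrac12\gamma e^{-\gamma|t|},\qquad\gamma=e^{-i\pi/4}\mu^{1/2},\qquad g_\mu=k_\mu*G .$$

Then $\int k_\mu=1$ and $(\mu-i\partial_t^2)g_\mu=\mu G$.

Fix $\psi\in C_c^\infty(a,b)$ equal to $1$ near $[t_1,t_2]$. Fix also $\psi_{\nu j}\in C_c^\infty(a,b)$ with $\psi_{\nu j}^{(j')}(t_{\nu'})=\delta_{\nu\nu'}\delta_{jj'}$ for $j,j'<m$. Define

$$V_\mu=\psi g_\mu-\sum_{\nu=1,2}\ \sum_{j<m}g_\mu^{(j)}(t_\nu)\psi_{\nu j}.$$

This function is $C^{m+1}$ and has compact support in $(a,b)$. Its derivatives of order below $m$ vanish at $t_1$ and $t_2$. We claim that

$$\|V_\mu\|_{H^{m+1}}\le C\mu^{1/4},\qquad \|V_\mu-G\|_{H^m}+\|d\,(V_\mu-p)^{(m+1)}\|_{L^2(t_1,t_2)}\le C\mu^{-1/4}, \tag{10}$$

$$(\mu-i\partial_t^2)V_\mu=\mu G+E_\mu,\qquad E_\mu\text{ smooth},\qquad\|E_\mu\|_{H^{m+1}}\le C\mu^{1/2}. \tag{11}$$

For $j<m$, the function $G^{(j)}$ is Lipschitz and vanishes at $t_\nu$, so $|g_\mu^{(j)}(t_\nu)|\le C\mu^{-1/2}$. Where $\psi\ne1$, all derivatives of $g_\mu$ are exponentially small in $\mu^{1/2}$. These two facts give (11).

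For (10), let $f$ be compactly supported and piecewise Lipschitz. Translation by $\tau$ changes $f$ by $O(|\tau|^{1/2})$ in $L^2$, so $\|k_\mu*f-f\|_{L^2}\le C\mu^{-1/4}$. Apply this to $G,\dots,G^{(m)}$ and to the first term of

$$g_\mu^{(m+1)}=k_\mu*(\mathbf 1_{[t_1,t_2]}p^{(m+1)})+p^{(m)}(t_1)k_\mu(\cdot-t_1)-p^{(m)}(t_2)k_\mu(\cdot-t_2).$$

For the other terms use $\|k_\mu\|_{L^2}=C\mu^{1/4}$ and $\|tk_\mu\|_{L^2}=C\mu^{-1/4}$.

*Step 2: the prediction.* Fix $J\ge1$, and take $\Lambda$ large depending on $J$. Constants $C$ are independent of $J$ and $\Lambda$, while $C_J$ may depend on $J$. Put

$$\theta=\Lambda^{-1/3},\qquad T=\Lambda^{-5/6},\qquad \mu_r=4^r\Lambda\quad(1\le r\le J).$$

For $y=z-z_0\le0$, let

$$\phi(y)=\frac\theta J\sum_{r=1}^Je^{\mu_ry},\qquad A=i\phi-\frac{\phi^2}2=\sum_\mu A_\mu e^{\mu y}.$$

The last sum has $J$ terms with $\mu=\mu_r$ and $A_\mu=i\theta/J$. The remaining coefficients have total absolute value $\theta^2/2$. All exponents lie in $[\Lambda,C_J\Lambda]$.

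Choose a smooth $\eta$ with $\eta(y)=y$ for $y\le-2T$, $\eta=0$ for $y\ge-T$, and $0\le\eta'\le C$. Choose a smooth $\omega$, $0\le\omega\le1$, with $\omega=0$ for $y\le-T$, $\omega=1$ for $y\ge-T/2$, and $|\omega'|\le C/T$. Define

$$u=Q(z_0+\eta(y),t)+W,\qquad W=\omega(y)\sum_\mu A_\mu e^{\mu y}V_\mu(t). \tag{12}$$

The loss vanishes for $y\le-2T$. The interior residuals on $[-2T,-T]$ and the boundary residuals on $[-2T,0]$ are bounded, so they contribute $O(T)$.

On $[-T,0]$ we have $u=p+W$, and $\|W\|_{H^{m+1}}\le C_J\theta\Lambda^{1/4}\le1$. By (11), $\xi=\xi_0+\zeta$ there, with

$$\xi_0=\omega A'G=i\omega\phi'(1+i\phi)G,\qquad \zeta=\sum_\mu A_\mu e^{\mu y}(\omega E_\mu+\omega'V_\mu)-ip_{tt}-2i|u|^2u .$$

*Step 3: the term $\zeta$.* Since $\theta^2\Lambda^{1/2}\to0$ and $T^{-1}e^{-\Lambda T/2}\to0$, the bounds (10) and (11) give

$$\|\zeta\|_{H^{m+1}}\le C\frac\theta J\sum_r\mu_r^{1/2}e^{\mu_ry}+C .$$

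Using $(\mu_r\mu_{r'})^{1/2}/(\mu_r+\mu_{r'})\le2^{-|r-r'|}$, we obtain

$$\int_{-T}^0\|\zeta\|^2_{H^{m+1}}dy\le C\frac{\theta^2}J+CT. \tag{13}$$

*Step 4: the term $\xi_0$.* In this step derivatives are taken pointwise, away from $t_1$ and $t_2$. Outside $[t_1,t_2]$ we have $\xi_0=0$. Inside, write $u=(1+i\phi)p+Y$, where

$$Y=\omega\sum_\mu A_\mu e^{\mu y}(V_\mu-p)+(\omega A-i\phi)p .$$

We have $|\omega A-i\phi|\le\theta^2$ for large $\Lambda$. By (10),

$$\|Y\|_{H^m(t_1,t_2)}+\|d\,Y^{(m+1)}\|_{L^2(t_1,t_2)}\le C_J(\theta\Lambda^{-1/4}+\theta^2)\le C_J\Lambda^{-7/12}.$$

At fixed $y$, the function $\xi_0$ is a real multiple of $i(1+i\phi)p$ on $(t_1,t_2)$. Hence $D_{jk}(u;\xi_0)=D_{jk}(Y;\xi_0)$, and

$$|D_{jk}(u;\xi_0)|\le C|\phi'|\big(|p^{(j)}||Y^{(k)}|+|Y^{(j)}||p^{(k)}|\big).$$

If one index of a pair in $S_N$ equals $m+1$, the other is below $m$, and the corresponding derivative of $p$ is $O(d)$. Since $\int|\phi'|^2dy\le C_J\theta^2\Lambda$, we get

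$$\sum_{S_N}\int_{-T}^0\|D_{jk}(u;\xi_0)\|_{L^2}^2\,dy\le C_J\theta^2\Lambda^{-1/6}. \tag{14}$$

*Step 5: smoothing.* Keep $J$ and $\Lambda$ fixed, and replace $W$ by its mollification in $t$ at scale $\delta$. The resulting $u^\delta$ is smooth. On $[-T,0]$ its residual is $\omega A'G^\delta+\zeta^\delta$, where $G^\delta$ is the mollification of $G$ and $\zeta^\delta\to\zeta$ in $H^{m+1}$, uniformly in $y$.

For $(j,k)\in S_N$, the functions $D_{jk}(u^\delta;\omega A'G^\delta)$ converge pointwise away from $t_1$ and $t_2$. They are also bounded uniformly in $\delta$. Indeed, the only unbounded factor is $(G^\delta)^{(m+1)}$, which is $O(1/\delta)$ where $d\le\delta$ and bounded elsewhere. It multiplies a derivative of $u^\delta$ of order below $m$, which is $O(\delta)$ where $d\le\delta$.

Now combine dominated convergence, Lemma 1(a), (13) and (14), noting that $T=\theta^2\Lambda^{-1/6}$. For small $\delta$, the loss on $[0,z_0]$ is at most

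$$\theta^2\big(C/J+C_J\Lambda^{-1/6}\big). \tag{15}$$

At $z=z_0$, (10) gives $W=(i\theta-\theta^2/2)G+O(C_J\theta\Lambda^{-1/4})$ in $H^m$. Thus $e_1=u^\delta(z_0)-p$ lies in $C_c^\infty(a,b)$ and satisfies

$$\|e_1\|_{H^1}\le C\theta,\qquad \|e_1\|_{L^2}\ge\tfrac12\theta\|G\|_{L^2}.$$

Lemma 4 gives an extension whose loss is at most twice (15) and whose $L^2(\Omega)$ error is at least $c\theta$. Here $c>0$ is independent of $J$ and $\Lambda$. Let $J\to\infty$, with $\Lambda\to\infty$ so fast that $C_J\Lambda^{-1/6}\to0$. This proves Theorem 2(b). ∎

## 5. Application to optical solitons

We now take the four solutions and windows used by Wu et al. (2021), translating $z$ where necessary.

### 5.1. One-soliton

The solution $Q=0.6\operatorname{sech}(0.6t)e^{0.36iz+i}$ has no zeros, so (H$_0$) holds.

### 5.2. Soliton molecule

The numerator of this two-soliton solution is a constant multiple of $\alpha(t)e^{0.7744iz}+\beta(t)e^{0.64iz}$, with $\alpha,\beta>0$. On $0\le z\le3$ the relative phase $0.1344z$ stays below $\pi$. There are no zeros, and (H$_0$) holds.

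### 5.3. Two-soliton interaction

On $[-2,2]\times[-6,6]$ the solution is, up to a constant phase,

$$Q=\frac{1.848\,e^{1.96iz}\cosh0.8t-1.056\,e^{0.64iz}\cosh1.4t}{2.42\cosh0.6t+0.18\cosh2.2t-2.24\cos1.32z}.$$

Here we read the coefficient $0.246$ printed by Wu et al. as $0.264$. A zero requires $z=0$ and $\cosh1.4t/\cosh0.8t=1.75$. This even ratio has positive derivative for $t>0$ and crosses $1.75$ in $(1,1.2)$. Hence there are exactly two zeros, both simple and on the line $z=0$. Both (H$_1$) and the hypothesis of Theorem 2 hold.

### 5.4. Rogue wave

On $[-1.5,1.5]\times[-3,3]$,

$$Q=0.6e^{0.72iz}\Big(1-\frac{4+5.76iz}{1+1.44t^2+2.0736z^2}\Big).$$

The only zeros are the simple zeros at $z=0$, $t=\pm\sqrt3/1.2$. Again both theorems apply with $m=1$.

**Table 1.** Number of laws needed for a square-root error bound.

| Solution | $m$ | Least $N$ | $L_3$ compared with $L_1$ in Wu et al. (2021) |
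|---|---|---|---|
| One-soliton | 0 | 2 | better |
| Soliton molecule | 0 | 2 | better |
| Two-soliton interaction | 1 | 4 | no advantage |
| Rogue wave | 1 | 4 | no advantage |

For the last two solutions, Theorem 2(a) gives networks with $L_3,L_4\to0$ whose error stays away from zero. Adding the Hamiltonian law $P_2$ does not give (5), but adding both $P_2$ and $P_3$ does. The division in Table 1 matches the reported computations. Theorem 2 is a worst-case statement, however, and does not identify what a particular training run found.

## 6. Parameter prediction of the physical model

Consider $iQ_z+\lambda_1Q_{tt}+\lambda_2|Q|^2Q=0$ with true coefficients $\lambda^*=(1,2)$. The first two residuals become

$$\mathcal C_0^\lambda=(|u|^2)_z-i\lambda_1(u_t\bar u-u\bar u_t)_t,\qquad \mathcal C_1^\lambda=(u\bar u_t)_z-i\Big(\lambda_1\big[2|u_t|^2-(u\bar u_t)_t\big]-\frac{\lambda_2}2|u|^4\Big)_t .$$

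Interior data are now available. With $\|v\|_*=\|v\|_{L^4(\Omega)}+\|v_t\|_{L^2(\Omega)}$, define

$$\mathcal J(u,\lambda)=\|\mathcal C_0^\lambda\|^2_{L^2(\Omega)}+\|\mathcal C_1^\lambda\|^2_{L^2(\Omega)}+\|u-Q\|_*^2 .$$

**Proposition.** *If $(|Q|^2)_z\not\equiv0$ and $(|Q|^2)_t\not\equiv0$, then $|\lambda-\lambda^*|\le C\sqrt{\mathcal J(u,\lambda)}$ whenever $\mathcal J(u,\lambda)$ is sufficiently small.*

*Proof.* Choose test functions $\varphi_0,\varphi_1$, compactly supported in the interior of $\Omega$, with $\int(|Q|^2)_z\varphi_0\ne0$ and $\int(|Q|^4)_t\varphi_1\ne0$. Integrate $\mathcal C_n^\lambda$ against $\varphi_n$, moving the outer derivatives onto $\varphi_n$. This gives a linear system

$$\mathsf M(u)\lambda=\mathsf b(u)+O(\sqrt{\mathcal J}).$$

Its entries are weighted integrals of $|u|^2$, $u\bar u_t$, $\bar uu_t$, $|u_t|^2$ and $|u|^4$, so they are locally Lipschitz in $\|\cdot\|_*$.

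We have $\mathsf M(Q)\lambda^*=\mathsf b(Q)$. The matrix $\mathsf M(Q)$ is triangular. Since $\mathcal C_0^{\lambda^*}(Q)=0$, its diagonal entries are nonzero multiples of the two chosen integrals. For small $\mathcal J$, the matrix $\mathsf M(u)$ therefore has a uniformly bounded inverse. Subtracting the two systems proves the claim. ∎

Zeros are thus no obstacle in the inverse problem, and two laws suffice for the molecule, the interaction and the rogue wave. The stationary one-soliton is different. For it, multiplying both coefficients by a constant leaves the residuals equal to zero, so these laws determine only the ratio $\lambda_2/\lambda_1$.

## 7. Conclusion

We have constructed a PINN loss function for the NLSE whose interior term consists only of conservation laws. For fields with zeros of order at most $m$, it gives a square-root error bound, uniform over all networks, exactly when at least $2m+2$ laws are used. The explicit four-law loss covers the one-soliton, the soliton molecule, the two-soliton interaction and the rogue wave with a pointwise guarantee.

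The constants in the bound depend on the solution and the window, and may grow exponentially with distance. We have analyzed the integral form of the loss, so quadrature error and the convergence of training are not covered. The higher derivatives in the loss also make each training step more expensive. Its practical cost and accuracy remain to be tested numerically.
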